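\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The most robust states of a Bose-Einstein condensate under three-body loss and collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The single-mode master equation for three-body loss, with elastic collisions of any strength, is used to find the largest purity that a condensate can retain. The maximum is taken over all initial states of small relative number spread. It is obtained exactly in the limit of many loss events, even when a finite fraction of the atoms is lost, and it is reached by squeezed states, which also minimize the entropy. Without collisions the maximum purity at surviving fraction $\eta$ is $[\eta^3+3\sqrt{(1-\eta)(1-\eta^5)/5}]^{-1}$, and coherent states fall short of it for every $\eta<1$. With collisions, and while the lost fraction is small, it is $[1+(t/t_*)^2]^{-1}$, where $t_*$ can be far shorter than the lifetime of the condensate.
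\end{abstract}
\maketitle

An open system is most naturally described by the pure states that its environment mixes least, and these can be identified by ranking initial states according to their later purity or entropy \cite{zurek93}. For a linearly damped oscillator the coherent states come first, since they never become mixed \cite{walls85}. This fact has been used to justify assigning a phase to a Bose-Einstein condensate \cite{barnett96}. Jack \cite{jack02} extended the argument to three-body recombination. He linearized the master equation about the initial atom number and found that the robust states are again coherent states, up to a label given by the number modulo three. His solution holds while a small fraction of the atoms has been lost, and collisions enter it only through a comparison of time scales.

Much has since been learned about the noise that loss produces. Three-body loss drives the Fano factor to $3/5$ \cite{whitlock10}, broadens the phase \cite{bouchoule18} and degrades squeezing \cite{ratzel21}. Collisions turn the randomness of the loss times into a phase variance that grows as $t^3$ \cite{sinatra}, as they do in a lossy Kerr medium \cite{kerr}. Closest to the present work, Wiseman and Vaccaro \cite{wiseman02} compared Gaussian ensembles in a linearized model of an atom laser and found that collisions favor amplitude squeezing. To my knowledge, however, the best purity over \emph{all} states has not been found for nonlinear loss or for loss with collisions. Linearization cannot decide the question, because the competitors include states with no definite phase, and because collisions can make even a coherent state non-Gaussian at large number \cite{raza26}.

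In this letter I solve this optimization problem in the limit of many loss events. I show that the evolution of an arbitrary state reduces, piece by piece, to a thermal attenuator, with an error that is uniform in the state and in the collision strength. The majorization theorem of Mari, Giovannetti and Holevo \cite{mari14} then bounds the whole spectrum of the density matrix [Eq.~(\ref{main})]. The bound is attained by squeezed states [Eq.~(\ref{attain})], and I show that these are asymptotically the only optimal states whenever the optimal purity stays away from zero and one.

With $\hbar=1$, the master equation for the condensate mode is
\begin{equation}
\frac{d\rho}{dt}=-i[E(\hat n),\rho]+L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\},\qquad L|n\rangle=\sqrt{r(n)}\,|n-k\rangle . \label{master}
\end{equation}
Here $r(n)$ is the rate of loss events, which vanishes for $n<k$, and $\mu=E'$ is the chemical potential. Three-body loss has $k=3$, but the derivation holds for any $k$. The model of Ref.~\cite{jack02} has $r=\tilde\gamma n(n-1)(n-2)/3$ and constant $\mu$. Collisions in a fixed mode make $\mu$ linear in $n$, and a mode that follows the Thomas-Fermi profile has $r\propto n^{9/5}$ and $\mu\propto n^{2/5}$.

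Let $y_u$ be the solution of the rate equation $dy_u/du=-kr(y_u)$ with $y_0=y$, and let $J(y)=(y-y_t)/k$ be the corresponding number of events up to time $t$. For an initial number $N$, write $\eta=N_t/N$ and $J=J(N)$. I assume that for some constant $A$ we have $\eta\ge1/A$ and, for $\eta N/4\le x\le2N$, that $r>0$ and
\begin{equation}
A^{-1}\le xr'/r\le A,\qquad x^2|r''|\le Ar,\qquad x|\mu''|+x^2|\mu'''|\le A|\mu'|. \label{regular}
\end{equation}
All the above models satisfy these conditions, which place no restriction on the size of $\mu'$. The only property of the initial state that will enter is its relative number spread, $\delta=\langle(\hat n-N)^2\rangle^{1/2}/N$.

The answer is expressed through a few integrals along the trajectory $y_u$:
\begin{align}
V&=\int_0^t\frac{du}{r},&\bar\mu&=\frac1V\int_0^t\frac{\mu\,du}{r},&\frac1{\Lambda^2}&=\int_0^t\Big[\frac{r'^2}{4}+(\mu-\bar\mu)^2\Big]\frac{du}{r},\nonumber\\
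\tau&=\frac{r(y_t)}{r(y)},&\sigma^2&=k^2r(y_t)^2V,&\alpha&=\frac{\mu(y)-\bar\mu}{kr(y)}. \label{params}
\end{align}
We will see that $\sigma^2$ is the added number variance and that $\Lambda$ is the range of numbers over which coherence survives. Define also
\begin{equation}
\nu=\tau+\frac{2\sigma}{\Lambda},\qquad q=\frac{\nu-1}{\nu+1},\qquad v_*=\frac{\sigma\Lambda}{2\tau}. \label{nu}
\end{equation}
These quantities refer to $y=N$ unless another starting point is named. The aim is to show that $1/\nu$ is the largest possible purity. The Cauchy-Schwarz inequality gives $2\sigma/\Lambda\ge kr(y_t)\int_0^t(r'/r)\,du=1-\tau$. Thus $\nu\ge1$, with equality only if both $r'$ and $\mu$ are constant along the trajectory.

Below, $C$, $c$ and the constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ (bounded both above and below by multiples) depend only on $A$ and $k$. We may therefore take $J$ to be large. Set
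\begin{equation}
R=r(N),\quad M=|\mu'(N)|,\quad h=J^{-1/2},\quad X=J^{1/15},\quad\epsilon=X^{-1/2}=J^{-1/30},
\end{equation}
and call the range $|y-N|\le\eta N/4$ the window. Integration of Eq.~(\ref{regular}) shows that $r\asymp R$, $r'\asymp R/N$, $J\asymp Rt$, and that $|\mu'|\asymp M$ with a fixed sign. Since $\partial y_u/\partial y=r(y_u)/r(y)=\exp(-k\int_0^ur')$, we have
\begin{equation}
0\le1-\partial y_u/\partial y\lesssim J/N,\qquad|\partial^2y_u/\partial y^2|\lesssim J/N^2, \label{flow}
\end{equation}
and in particular $|y_u-N_u|\le|y-N|$. Only differences of $\mu$ along the trajectory enter $\Lambda$ and $\alpha$, and these are integrals of $k\mu'r$. Moving $y$ within the window therefore changes $\tau$, $\sigma$, $\Lambda$, $\alpha$ and $\nu$ by factors $e^{O(|y-N|/N)}$. Their sizes are given by
\begin{equation}
\tau\asymp1,\quad\sigma\asymp\sqrt J,\quad\frac1{\Lambda^2}\asymp\frac J{N^2}+\frac{M^2J^3}{R^2},\quad\text{so that}\quad\frac\Lambda N\lesssim h,\quad\frac{M\Lambda}R\lesssim h^3. \label{scales}
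\end{equation}

Equation (\ref{master}) can be solved by recording the loss events. It is the reduced dynamics of the isometry $|n\rangle\mapsto\sum_j|n-kj\rangle\otimes e_j(n)$, where $e_j(n)$ is the following function of the event times $0=t_0<t_1<\dots<t_j<t_{j+1}=t$:
\begin{equation}
e_j(n)=\prod_{l<j}\sqrt{r(n-kl)}\;\prod_{l\le j}e^{-[r(n-kl)/2+iE(n-kl)](t_{l+1}-t_l)} .
\end{equation}
Records with different $j$ are orthogonal. The element $\rho_{nn'}(0)$ thus contributes to $\rho_{mm'}(t)$, where $m=n-kj$ and $m'=n'-kj$, with the weight $K_j=\langle e_j(n')|e_j(n)\rangle$. The difference $d=n-n'$ is conserved.

For $n$ in the window, retain only the terms with $|j-J(n)|\le X\sqrt J$. The time of the $j$th event is a sum of independent exponential waiting times. At either limit of the retained range its variance is $O(J/R^2)$, and its mean differs from $t$ by at least $cX\sqrt J/R$. By Chebyshev's inequality the discarded probability is $O(X^{-2})$. The discarded vectors for different $n$ are orthogonal, so the output of any state in the window changes by $O(1/X)$ in trace norm.

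For each $d$, the retained weights form a matrix with $O(X\sqrt J)$ entries in every row and column, because $\partial n_t/\partial n\asymp1$. The norm of a matrix is at most the geometric mean of its largest absolute row and column sums (the Schur test). A uniform bound on the entries, multiplied by $CX\sqrt J$, therefore bounds the output in the Hilbert-Schmidt norm $\|\cdot\|_2$ for every input state. This is what will make the estimates independent of the state.

As in the theory of multiphoton absorption \cite{absorption}, the weights can be written down exactly. Let $a_l$ and $g_l$ be the arithmetic and geometric means of $r(n-kl)$ and $r(n'-kl)$, and let $\Delta_l=E(n-kl)-E(n'-kl)$. With all sums and products over $0\le l\le j$, define
\[
T=\sum\frac1{a_l},\quad V_j=\sum\frac1{a_l^2},\quad\bar\Delta=\frac1{V_j}\sum\frac{\Delta_l}{a_l^2},\quad B=\sum\frac{(\Delta_l-\bar\Delta)^2}{a_l^2}.
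\]
The weight $K_j$ is $\prod_{l<j}g_l$ times the convolution of the functions $e^{-(a_l+i\Delta_l)u}$, $u>0$. Fourier inversion gives
\begin{equation}
K_j=\frac{e^{-i\bar\Delta t}}{2\pi g_j}\Big(\prod\frac{g_l}{a_l}\Big)\int d\omega\,\frac{e^{i\omega t}}{\prod(1+iz_l)},\qquad z_l=\frac{\omega+\Delta_l-\bar\Delta}{a_l}. \label{exact}
\end{equation}
Put $Z^2=\sum z_l^2=V_j\omega^2+B$. For retained terms $j\asymp J$, and $\Delta_l$ is monotonic with steps of size $\asymp M|d|$. Hence $B\asymp M^2d^2J^3/R^2$ and $z_l^2\le CZ^2/J$. Concavity of the logarithm then yields
\begin{equation}
\prod|1+iz_l|^{-1}\le\Big(1+\frac{CZ^2}J\Big)^{-J/2C}\le\Big(1+\frac{CV_j\omega^2}J\Big)^{-J/4C}\Big(1+\frac{CB}J\Big)^{-J/4C}. \label{modulus}
\end{equation}
Also $\prod(g_l/a_l)\le e^{-cJd^2/N^2}$, since $r'/r\asymp1/N$. Integrating over $\omega$ and using Eq.~(\ref{scales}), we find
\begin{equation}
|K_j|\lesssim h\exp[-c\min(d^2/\Lambda^2,J)]. \label{decay}
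\end{equation}
All the elements with $|d|>X\Lambda$ together contribute only $O(Xe^{-cX^2})$ to $\|\rho(t)\|_2$.

To evaluate the integral, note that for $Z\le J^{1/6}$ the product $\prod(1+iz_l)^{-1}$ equals $\exp(-i\sum z_l-Z^2/2)[1+O(hZ^3)]$. By Eq.~(\ref{modulus}), the region $Z>J^{1/6}$ contributes less than any power of $h$. Therefore
\begin{align}
K_j&=\frac{\prod(g_l/a_l)}{g_j\sqrt{2\pi V_j}}\exp\Big[-\frac{(t-T)^2}{2V_j}-\frac B2-i\Theta\Big]+O(h^2),\label{gauss}\\
\Theta&=\Delta_0t+\sum\frac{\Delta_l-\Delta_0}{a_l}+(\bar\Delta-\Delta_0)(t-T).\nonumber
\end{align}

Let us first consider a pure state confined to a \emph{block}, meaning an interval of the window of length $O(X^2\Lambda)$ around a point $y$. The parameters (\ref{params}) and (\ref{nu}) are now taken at $y$. For a retained term with $|d|\le X\Lambda$, put
\[
x=(n+n')/2,\qquad\xi=x-kj-y_t-\tau(x-y).
\]
Equations (\ref{flow}) and (\ref{scales}) give $|d|/N\lesssim Xh$, $|x-y|/N\lesssim X^2h$, $M|d|/R\lesssim Xh^3$ and
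\[
k[J(x)-j]=\xi+O(X^4)=O(X\sqrt J).
\]
Taylor expansion about the midpoint shows that $a_l$ and $g_l$ equal $r(x-kl)$, and that $\Delta_l-\Delta_0$ equals $d[\mu(x-kl)-\mu(x)]$, with relative errors $O(X^2h^2)$. Likewise $\ln(a_l/g_l)=(d^2/8)(r'/r)^2[1+O(Xh)]$. A sum over $l$ may be replaced by an integral with an error of the order of its largest term, and $dl=r\,du$ with $l=J(x)$ at $u=t$. Replacing $j$ by $J(x)$, and $x$ by $y$, makes relative errors $O(X^2h)$. We obtain
\begin{gather}
V_j=V[1+O(X^2h)],\qquad\bar\Delta-\Delta_0=d[\bar\mu-\mu(y)][1+O(X^2h)],\nonumber\\
B+2\sum\ln(a_l/g_l)=d^2/\Lambda^2+O(X^4h).
\end{gather}
In the two remaining sums the integral from $J(x)$ to $j$ must be kept to first order. The derivatives of the two integrands with respect to $l$ are $O(1/NR)$ and $O(M|d|/R)$, so
\begin{align}
kr(y_t)(t-T)&=\xi+O(X^4),\nonumber\\
\sum\frac{\Delta_l-\Delta_0}{a_l}&=d\,F(x)-d\,\xi\,\frac{\mu(y_t)-\mu(y)}{kr(y_t)}+O(X^5h),
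\end{align}
where $F(x)=\int_0^t[\mu(x_u)-\mu(x)]\,du$. Differentiation gives $F'(y)=[\mu(y)-\mu(y_t)]/[kr(y)]-t\mu'(y)$. Equations (\ref{regular}) and (\ref{flow}) give $|F''|\lesssim MJ^2/(RN^2)$, so linearizing $F$ about $y$ changes $d\,F(x)$ by $O(X^5h)$.

The phase can now be removed by unitary transformations. Indeed $d(x-y)=[(n-y)^2-(n'-y)^2]/2$, and the same identity holds for $m$ and $m'$ about $y_t$. Hence $\Theta=f(n)-f(n')+w(m)-w(m')+O(X^5h)$, where
\begin{gather}
f(n)=tE(n)+F(y)n+\tfrac12[F'(y)-\beta\tau](n-y)^2,\nonumber\\
w(m)=\tfrac12\beta(m-y_t)^2,\qquad\beta=\frac{\bar\mu-\mu(y_t)}{kr(y_t)}. \label{phases}
\end{gather}
The free evolution $tE(n)$ has not been approximated. For later use, $f''(y)=\alpha$ and $|f'''|\lesssim h/(\Lambda N)$. Collecting these results,
\begin{equation}
K_j=e^{-i[f(n)-f(n')+w(m)-w(m')]}\,G+O(X^5h^2),\qquad G=k\,\mathcal N_\sigma(\xi)\,e^{-d^2/2\Lambda^2}, \label{G}
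\end{equation}
where $\mathcal N_\sigma$ is the centered normal density of variance $\sigma^2$. By the Schur test, the error in the output is $O(X^6h)=O(\epsilon)$.

We may also extend $G$ to all $d$ and all integers $j$. To see this, note that $k[J(n)-j]=\xi+(1-\tau)d/2+O(X^4)$, with a similar relation for $n'$, and that $(1-\tau)|d|\le2\sigma|d|/\Lambda$. Every added term therefore has $|\xi|/\sigma+|d|/\Lambda\ge cX$, and the row and column sums of these terms are $O(e^{-cX^2})$.

It remains to deal with the discreteness of the number. Write each number as a multiple of $k$ plus a remainder, which is conserved. Dropping the remainders from $d$ and $\xi$ changes $G$ by a matrix with row and column sums $O(h+1/\Lambda)$. Assume for now that $\Lambda\gtrsim J^{1/4}$, so that this is $O(\epsilon)$. The remainder is then an untouched $k$-level label, corresponding to the submanifolds of Ref.~\cite{jack02}.

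On the multiples of $k$, pass to the phase representation $\hat\rho=\sum\rho_{nn'}e^{-in\phi+in'\phi'}$, which has period $2\pi/k$ in each angle. Use the variables $p=(\phi+\phi')/2$ and $\zeta=\phi-\phi'$. Poisson summation over $j$ shows that the output of $G$ is the sum, over the shifts $\phi\to\phi+2\pi l/k$, of
\begin{equation}
(\mathcal A\hat\rho)(p,\zeta)=e^{-\sigma^2\zeta^2/2-i(y_t-\tau y)\zeta}\int dp'\,\mathcal N_{1/\Lambda}(p')\,\hat\rho(p-p',\tau\zeta). \label{A}
\end{equation}
Without the sum, the same formula defines a map $\mathcal A$ for a phase that runs over the whole real line. Both maps have norm $O(1)$ with respect to $\|\cdot\|_2$. Restricting them to $|\zeta|,|p'|\le1/X$ changes them by less than any power of $h$, because $\sigma/X$ and $\Lambda/X$ exceed a positive power of $J$. After this restriction, the output at $(\phi,\phi')$ depends only on the input within $2/X$ of these angles.

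By averaging around the circle, we can find a point whose neighborhood of radius $2/X$ carries probability $O(1/X)$ in the state $e^{-if(\hat n)}|\psi\rangle$. Cut the circle there and extend the wave function by zero to the real line. Call the result, including its label, $\Psi$. If the neighborhood of the cut is removed from the wave function, the two restricted maps agree exactly, and the removal costs $O(\epsilon)$. Hence, up to an isometry, the evolved state of any block is
\begin{equation}
\rho(t)=(\mathcal A\otimes{\rm id})(|\Psi\rangle\langle\Psi|)+O(\epsilon)\quad\text{in }\|\cdot\|_2 . \label{block}
\end{equation}
No assumption has been made about the phase distribution of $\psi$.

The map $\mathcal A$ multiplies the number deviation by $\tau$ and adds independent Gaussian noise, of variance $\sigma^2$ to the number and $\Lambda^{-2}$ to the phase. Measure the input number in units of $\sqrt{2v_*}$, the output number in units of $\sqrt{2\tau v_*}$, and the phases in the reciprocal units. Both quadratures are then multiplied by $\sqrt\tau$ and receive noise of variance $\sigma/\Lambda\ge(1-\tau)/2$. This is a thermal attenuator. Its coherent states are the Gaussians of number variance $v_*$, and it maps them to displaced thermal states with eigenvalues $(1-q)q^l$ and purity $1/\nu$.

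The theorem of Ref.~\cite{mari14} states that for such a channel, and for every $D$, the sum of the $D$ largest output eigenvalues is greatest for a coherent input. In particular the purity is greatest there. The label does not alter this. The output in Eq.~(\ref{block}) has the same nonzero spectrum as the environment of $\mathcal A$, whose state depends linearly on the reduced state $\varrho$ of the mode. It is thus a mixture of the environment states produced by pure inputs without a label. Each of these obeys the bound, and the sum of the $D$ largest eigenvalues is convex.

We can now treat an arbitrary initial state. By convexity it is enough to consider pure states, since the average of $\delta$ over the components of a mixture does not exceed that of the mixture. Projection onto the window changes the state by $O(\delta)$ in trace norm.

Suppose first that $\Lambda\le J^{1/4}$. The absolute values on each diagonal of a density matrix sum to at most one. By Eq.~(\ref{decay}) every element of the retained output is then $O(h)$, so each diagonal contributes $O(h)$ to its purity. The diagonals with $|d|\le X\Lambda$ contribute $O(XJ^{-1/4})$ in total, and so $\|\rho(t)\|_2\lesssim\epsilon+\delta$.

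If instead $\Lambda>J^{1/4}$, divide the window into blocks of length $\lceil X^2\Lambda\rceil$ separated by gaps of length $\lceil X\Lambda\rceil$. Some translate of this pattern has probability $O(1/X)$ in the gaps, and we remove that part of the state. Coherences between different blocks have $|d|>X\Lambda$ and are negligible. Thus
\begin{equation}
\rho(t)=\sum_bp_b\,\rho_b(t)+O(\epsilon+\delta)\quad\text{in }\|\cdot\|_2, \label{mixture}
\end{equation}
where $p_b$ is the probability of block $b$ and $\rho_b(t)$ obeys Eq.~(\ref{block}) with $y=y_b$. Both $q^D$ and $\nu^{-1/2}$ have derivatives at most one in magnitude with respect to $\ln\nu$, and $\sum_bp_b|y_b-N|/N\lesssim\delta+X^2h$. We may therefore replace every $y_b$ by $N$ in the resulting bounds. Finally, a perturbation changes the sum of the $D$ largest eigenvalues by at most $\sqrt D$ times its Hilbert-Schmidt norm.

This proves the main result. \emph{For every initial state, every collision strength and every $D\ge1$, the eigenvalues $\lambda_0\ge\lambda_1\ge\dots$ of $\rho(t)$ satisfy}
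\begin{equation}
\sum_{l<D}\lambda_l\le1-q^D+C\sqrt D\,(\epsilon+\delta),\qquad\sqrt{{\rm tr}\,\rho(t)^2}\le\frac1{\sqrt\nu}+C(\epsilon+\delta). \label{main}
\end{equation}

To see that these bounds are sharp, consider the squeezed states
\begin{equation}
\psi_n\propto c_{n\bmod k}\,\exp\Big[-\frac{(n-N)^2}{4v}+\frac{i\kappa}2(n-N)^2+i\theta n\Big],\qquad0\le n\le2N, \label{squeezed}
\end{equation}
with $v\lesssim N$ and arbitrary $\theta$ and $c_0,\dots,c_{k-1}$. After multiplication by $e^{-if}$, the corresponding Gaussian on the line has number variance $v$, phase variance $1/(4v)+(\kappa-\alpha)^2v$ and covariance $(\kappa-\alpha)v$. Its image under $\mathcal A$ has a thermal spectrum of purity $1/\nu_G$, where $\nu_G^2$ is four times the determinant of the output covariance matrix:
\begin{align}
\nu_G^2&=\tau^2+\frac{4\sigma^2}{\Lambda^2}+\frac{\sigma^2}v+\frac{4\tau^2v}{\Lambda^2}+4\sigma^2v(\kappa-\alpha)^2\nonumber\\
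&=\nu^2+\frac{\sigma^2}v\Big(1-\frac v{v_*}\Big)^2+4\sigma^2v(\kappa-\alpha)^2. \label{nuG}
\end{align}

This describes the true output to within $O(\epsilon)$ whenever $\nu_G\le X$. In that case the first line gives $\Lambda\gtrsim\sqrt J/X\ge J^{1/4}$ and $\sqrt v\lesssim X\Lambda$, so the state lies in a single block around $y=N$ apart from a tail $O(e^{-cX^2})$. The cubic part of $f$ changes it by $O(v^{3/2}h/\Lambda N)=O(Xh)$. The first line also shows that the phase width is $O(Xh)$. Dropping the remainders from the envelope therefore costs $O(Xh)$, and the phase wave function is a narrow periodic Gaussian. Cutting opposite its peak gives a $\Psi$ within $O(Xh)$ of the Gaussian on the line times a label state, and Eq.~(\ref{block}) applies.

The Hilbert-Schmidt distance between two states bounds the Euclidean distance between their ordered spectra, and $v_*\lesssim N$ by Eq.~(\ref{scales}). Hence \emph{the states (\ref{squeezed}) with $v=v_*$ and $\kappa=\alpha$ attain all the bounds (\ref{main}) at once:}
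\begin{equation}
\Big(\sum_l[\lambda_l-(1-q)q^l]^2\Big)^{1/2}\le C\epsilon. \label{attain}
\end{equation}
This also holds for $\nu>X$, since both spectra then have norm $O(\epsilon)$ by Eq.~(\ref{main}).

The same states minimize the von Neumann entropy. Let $N\to\infty$ and $\delta\to0$ at fixed $\eta<1$, with $\nu$ tending to a finite limit. By Eq.~(\ref{main}) the spectrum is majorized by the distribution with partial sums $\min[1,1-q^D+C\sqrt D(\epsilon+\delta)]$. This distribution converges term by term to the thermal one, so by Fatou's lemma the limiting entropy is at least
\begin{equation}
S_{\min}=\frac{\nu+1}2\ln\frac{\nu+1}2-\frac{\nu-1}2\ln\frac{\nu-1}2 .
\end{equation}
For the optimal squeezed states, Eq.~(\ref{attain}) and normalization give $\sum_l|\lambda_l-(1-q)q^l|=O(\epsilon\sqrt{\ln N})$. Their outputs have rank at most $2N+1$, so Fannes' inequality shows that the entropy tends to $S_{\min}$.

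There are no other optimal states. Take a sequence of systems and pure initial states with $J\to\infty$, $\delta\to0$ and ${\rm tr}\,\rho(t)^2-1/\nu\to0$. Suppose that $\sigma/\Lambda$ stays between positive constants, as it does whenever $1/\nu$ stays away from zero and one. The gaps between blocks are then of order $X\sigma$. By Chebyshev's inequality, the $\rho_b(t)$ in Eq.~(\ref{mixture}) are within $o(1)$ of states with disjoint number ranges. The purity is therefore at most $\max_bp_b/\nu+o(1)$. It follows that one block carries probability $1-o(1)$, and this block has $y/N\to1$.

For this block we use two copies of the channel, as in Ref.~\cite{giovannetti04}. The purity is the expectation value of the operator that exchanges the two modes and the two labels. Exchange of the modes is the parity $(-1)^{\hat n_-}$ of their antisymmetric combination, on which the two attenuators act as a single attenuator. For a coherent input of amplitude $\gamma$ the output parity is $\nu^{-1}e^{-2\tau|\gamma|^2/\nu}$, so in the Heisenberg picture the parity becomes $\nu^{-1}(1-2\tau/\nu)^{\hat n_-}$. On $\Psi\otimes\Psi$, exchanging the labels is the same as exchanging the modes. Hence
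\begin{equation}
{\rm tr}\,\rho(t)^2=\nu^{-1}\,{\rm tr}\big[(\varrho\otimes\varrho)(2\tau/\nu-1)^{\hat n_-}\big]+o(1).
\end{equation}
Since $|2\tau/\nu-1|$ stays below one by a fixed amount, the probability $P_0$ that $n_-=0$ must tend to one. This probability is $P_0=(2/\pi)\int d^2\gamma\,\langle\gamma|\varrho|\gamma\rangle^2$. The stability theorem of Frank, Nicola and Tilli \cite{frank23}, applied to the square of the Husimi function, states that $1-P_0\ge c\inf_\gamma\|\varrho-|\gamma\rangle\langle\gamma|\|_1^2$ for every density matrix $\varrho$. Thus $\Psi$ approaches a Gaussian of number variance $v_*$ times a label state.

This Gaussian has phase width $O(h)$ and lies almost entirely within the cut circle, so it corresponds to the same Gaussian sampled at the integers. On restoring $e^{if}$ we may replace $f''$ by $\alpha$, since $v_*|f''-\alpha|\lesssim X^2h$ across the block. The parameters at $y$ may be replaced by those at $N$, since $v_*|\alpha|$ is bounded. \emph{The initial states therefore approach, in norm, the family (\ref{squeezed}) with $v=v_*$, $\kappa=\alpha$ and the center displaced by $o(N)$.}

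Let us apply these results to the model of Ref.~\cite{jack02}, in which $k=3$, $\mu$ is constant and $r\propto n^3$ at large $n$. Then $\alpha=0$, $\tau=\eta^3$, $\sigma^2=\frac35N\eta(1-\eta^5)$ and $\Lambda^{-2}=3(1-\eta)/(4N\eta)$. As $N\to\infty$ the largest purity and the optimal number variance are
\begin{equation}
P_{\max}=\Big[\eta^3+3\sqrt{\tfrac15(1-\eta)(1-\eta^5)}\Big]^{-1},\qquad\frac{v_*}N=\frac1{\eta^2}\sqrt{\frac{1-\eta^5}{5(1-\eta)}}. \label{cubic}
\end{equation}
By Stirling's formula a coherent state is within $O(N^{-1/2})$ of the state (\ref{squeezed}) with $v=N$ and $\kappa=0$. Equation (\ref{nuG}) gives its purity as
\begin{equation}
P_{\rm coh}=\big[\tfrac15(3+2\eta^5)(3-2\eta)\big]^{-1/2},
\end{equation}
in which $(3+2\eta^5)/5$ is the known Fano factor \cite{whitlock10}. As $\eta\to1$ we have $v_*\to N$, and the robust states of Ref.~\cite{jack02} are recovered. For every $\eta<1$, however, $v_*>N$ and the best state is squeezed in phase. The difference is present from the first nonvanishing order, since $1-P_{\max}\simeq(1-\eta)^3/2$ while $1-P_{\rm coh}\simeq2(1-\eta)^3$. If $\eta\to0$ after $N\to\infty$, both purities tend to $\sqrt5/3$.

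When collisions are strong, the purity decays while $J\ll N$. In this range $\sigma^2\simeq9Rt$, $\alpha\simeq\mu't/2$, and the collisional part of $\Lambda^{-2}$ is $\frac34RM^2t^3$. With relative errors $O(J/N)$, Eqs.~(\ref{nu}) and (\ref{nuG}) give
\begin{align}
P_{\max}&=\frac1{1+(t/t_*)^2},&t_*&=(3\sqrt3\,RM)^{-1/2},\label{short}\\
P_{\rm coh}&=\frac1{\sqrt{1+(t/t_{\rm coh})^3}},&t_{\rm coh}&=(12NRM^2)^{-1/3}.\nonumber
\end{align}
The second line reflects the known $t^3$ growth of the phase variance \cite{sinatra}. The first is a limit that no choice of initial state can overcome. When collisions dominate $\Lambda$, the optimal state is squeezed in number, with $v_*=\sqrt3/(Mt)$, and its initial shear $\alpha$ is undone by the collisions at time $t/2$.

As an example, take the $^{87}$Rb condensate \cite{soding99} considered in Ref.~\cite{jack02}, with $N=3\times10^5$, $1/R\approx4\times10^{-5}$~s, radial frequency $2\pi\times157$~Hz and axial-to-radial frequency ratio $0.075$. With a scattering length of $5.3$~nm, the Thomas-Fermi formula gives $\mu\approx1.05\times10^4$~s$^{-1}$ and $M=2\mu/(5N)\approx0.014$~s$^{-1}$. Then $t_{\rm coh}\approx4$~ms and $t_*\approx23$~ms. At $t_*$ there have been about $600$ events, and less than one percent of the atoms has been lost. A coherent state then has purity about $0.07$, whereas the optimal state, with $v_*\approx N/60$, has purity $1/2$. These figures are leading-order values. I have not computed $C$ or optimized the exponent in $\epsilon$, so the error bounds do not certify them at this $J$.

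In this work I have determined the largest purity and the smallest entropy compatible with three-body loss and collisions, together with the states that achieve them. The optimal states are localized in phase, although this was not assumed, which supports the view that loss selects a condensate phase. They are squeezed rather than coherent, and even they become mixed as soon as $r'$ or $\mu$ changes appreciably during the decay. The analysis is confined to one mode and one loss process. It remains open how the optimum changes when several loss processes act together, or when the excitations of the condensate are included.

\begin{thebibliography}{99}
\bibitem{zurek93} W. H. Zurek, S. Habib, and J. P. Paz, Phys. Rev. Lett. \textbf{70}, 1187 (1993).
\bibitem{walls85} D. F. Walls and G. J. Milburn, Phys. Rev. A \textbf{31}, 2403 (1985).
\bibitem{barnett96} S. M. Barnett, K. Burnett, and J. A. Vaccaro, J. Res. Natl. Inst. Stand. Technol. \textbf{101}, 593 (1996); A. Shimizu and T. Miyadera, Phys. Rev. Lett. \textbf{85}, 688 (2000).
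\bibitem{jack02} M. W. Jack, Phys. Rev. Lett. \textbf{89}, 140402 (2002), cond-mat/0208319.
\bibitem{whitlock10} S. Whitlock, C. F. Ockeloen, and R. J. C. Spreeuw, Phys. Rev. Lett. \textbf{104}, 120402 (2010).
\bibitem{bouchoule18} I. Bouchoule, M. Schemmer, and C. Henkel, SciPost Phys. \textbf{5}, 043 (2018).
\bibitem{ratzel21} D. R\"atzel and R. Sch\"utzhold, Phys. Rev. A \textbf{103}, 063321 (2021).
\bibitem{sinatra} A. Sinatra and Y. Castin, Eur. Phys. J. D \textbf{4}, 247 (1998); Y. Li, Y. Castin, and A. Sinatra, Phys. Rev. Lett. \textbf{100}, 210401 (2008); A. Sinatra, Y. Castin, and E. Witkowska, Phys. Rev. A \textbf{80}, 033614 (2009).
\bibitem{kerr} G. J. Milburn and C. A. Holmes, Phys. Rev. Lett. \textbf{56}, 2237 (1986); L. Kunz, M. G. A. Paris, and K. Banaszek, J. Opt. Soc. Am. B \textbf{35}, 214 (2018).
\bibitem{wiseman02} H. M. Wiseman and J. A. Vaccaro, Phys. Rev. A \textbf{65}, 043606 (2002).
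\bibitem{raza26} M. Raza, J. B. DeBrota, A. Shlosberg, N. Lordi, and I. H. Deutsch, arXiv:2602.05223.
\bibitem{mari14} A. Mari, V. Giovannetti, and A. S. Holevo, Nat. Commun. \textbf{5}, 3826 (2014), arXiv:1312.3545, Proposition 1.
\bibitem{absorption} H. D. Simaan and R. Loudon, J. Phys. A \textbf{11}, 435 (1978); M. S. Zubairy and J. J. Yeh, Phys. Rev. A \textbf{21}, 1624 (1980); M. Tokieda, arXiv:2603.27480.
\bibitem{giovannetti04} V. Giovannetti, S. Lloyd, L. Maccone, J. H. Shapiro, and B. J. Yen, Phys. Rev. A \textbf{70}, 022328 (2004).
\bibitem{frank23} R. L. Frank, F. Nicola, and P. Tilli, \emph{The generalized Wehrl entropy bound in quantitative form}, arXiv:2307.14089.
\bibitem{soding99} J. S\"oding \emph{et al.}, Appl. Phys. B \textbf{69}, 257 (1999).
\end{thebibliography}
\end{document}
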